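\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}

\title{A $(k+1+\varepsilon)$-Approximation for Weighted Packing\\
with Oriented Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximum-weight independent set in graphs whose edges are oriented
so that each vertex points to at most $k$ members of any independent set.
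These graphs include the conflict graphs of $k$-set packing, but they may
contain arbitrarily large induced stars. We give a deterministic
$(k+1+\varepsilon)$-approximation for every fixed $k$, improving on the
factor $2k$ of fractional local ratio. We also prove that the factor
$k-\varepsilon$ is NP-hard for every $k\ge2$. This determines the
approximation threshold to within an additive one. For unit weights and
large $k$, we obtain the factor $(1/2+\varepsilon)k$, so the weighted problem
is provably harder than the unweighted one. As applications, the ratio for
$k$-column-sparse packing with fixed $k$ drops from $2k+o(k)$ to
$k+3/2+\varepsilon$, and the ratio for scheduling $t$-intervals drops from
$2t$ to $t+1+\varepsilon$. The weighted algorithm performs local search on
many solutions at once. Its analysis balances each conflict against the same
conflict with the roles of the two vertices reversed.
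\end{abstract}

\section{Introduction}\label{sec:intro}

Many packing problems ask for a maximum-weight independent set in a conflict
graph. In weighted $k$-set packing, the vertices are sets of size at most
$k$, and intersecting sets are adjacent. No set meets $k+1$ disjoint sets, so
the graph is induced $K_{1,k+1}$-free. Two classical generalizations lose this
bound on claws. In \emph{$k$-column-sparse packing}, an item $v$ uses an
amount $s_{iv}\in[0,1]$ of each resource $i$, and at most $k$ of these amounts
are positive. We seek a heaviest collection of items that uses at most one
unit of every resource. In \emph{$t$-interval scheduling}, a job is a union of
at most $t$ closed intervals, and we seek a heaviest collection of disjoint
jobs. One large item, or one long job, can conflict with any number of
mutually compatible small ones.

A one-sided bound remains. Point a job $v$ to every other job that contains
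the left endpoint of one of its intervals. Every conflict receives a
direction, and $v$ points to at most $t$ jobs of any schedule. A graph is
\emph{$k$-perfectly orientable} if it has an orientation in which every
out-neighborhood has independence number at most $k$~\cite{KT14}. It is
\emph{inductively $k$-independent} if this orientation can be chosen
acyclic~\cite{AADK02,YB12}.

For bounded claws, local search has been very successful.
Berman~\cite{Ber00} obtained $(k+1)/2+\eps$ with squared weights. For $k=3$,
Wang, Yu, and Yu~\cite{WYY26} reached $3/2+\eps$ with a power potential and a
recovery phase, improving on Tong and Xu~\cite{TX26}. The corresponding
unweighted set packing ratio is $4/3+\eps$~\cite{Cyg13}. For large $k$, Hu et
al.~\cite{HMWZC26} and Hajiaghayi and Mittal~\cite{HM26} showed that the
threshold is $(1/4+o(1))k$, with or without weights.

For one-sided bounds, the best ratios we know come from linear programming
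and local ratio. Inductively $k$-independent graphs admit a
$k$-approximation~\cite{AADK02,YB12}. Bar-Yehuda et al.~\cite{BHNSS06}
introduced fractional local ratio to obtain $2t$ for $t$-intervals, and Kammer
and Tholey~\cite{KT14} extended this to $2k$ for $k$-perfectly orientable
graphs. For column-sparse packing, Bansal et al.~\cite{BKNS12} obtained
$\mathrm{e}k+o(k)$ and showed that their strengthened relaxation has
integrality gap at least $2k-1$. Brubach et al.~\cite{BSSX20} then obtained
$2k+o(k)$. Parekh~\cite{Par11} gave the factor $2k$ for the special case of
hypergraph demand matching.

Power potentials do not help directly here. Consider a star with a center of
weight $1$ and $n$ leaves of weight $n^{-1/2}$. Pointing the leaves to the
center gives $k=1$. For any fixed positive power and any fixed exchange size,
the center is a local optimum when $n$ is large. Its ratio is $\sqrt n$.

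\subsection{Our results}

We allow an edge to be divided between its two directions. Write $N[v]$ for
the closed neighborhood of $v$, and $N[X]$ for the union of these sets over
$v\in X$.

\begin{definition}\label{def:orientation}
A \emph{$\kappa$-orientation} of a graph $G=(V,E)$ is a nonnegative rational
matrix $\lambda$ indexed by $V$ such that
\begin{align}
 \lambda(u,v)+\lambda(v,u)&\ge1
   &&\text{whenever }u\in N[v],\label{eq:cover}\\
 \textstyle\sum_{u\in I}\lambda(v,u)&\le\kappa
   &&\text{for every vertex $v$ and independent set $I$}.\label{eq:out}
\end{align}
\end{definition}

For a $k$-perfectly orientable graph, put $1$ on the arcs and $1/2$ on the
diagonal. This gives $\kappa=k$. For an induced $K_{1,k+1}$-free graph, put
$1/2$ on all adjacent or equal pairs. This gives $\kappa=k/2$. Our algorithms
receive $\lambda$ and $\kappa$ with the input. We write $n=|V|$ and use $L$
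for the input length.

\begin{theorem}\label{thm:weighted}
For every rational $0<\eps\le1$, there is a deterministic
$(1+\eps)(\kappa+1)$-approximation for maximum-weight independent set in
graphs with a $\kappa$-orientation. It runs in time
$(n/\eps)^{O(1/\eps^2)}\poly(L)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every fixed integer $k\ge2$ and every $\eps>0$, it is NP-hard to
approximate maximum-weight independent set within $k-\eps$ in inductively
$k$-independent graphs, even when the orientation is given.
\end{theorem}

The threshold for weighted $k$-perfectly orientable graphs therefore lies
between $k$ and $k+1$. For inductively $k$-independent graphs, the known
factor $k$ is exactly optimal. The answer changes when all weights are equal.

\begin{theorem}\label{thm:unit}
For every fixed rational $0<\eps\le1$, there are a constant $\kappa_0$ and a
deterministic polynomial-time $(1/2+\eps)\kappa$-approximation for maximum
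independent set in graphs with a $\kappa$-orientation, where
$\kappa\ge\kappa_0$.
\end{theorem}

The constant $1/2$ is optimal for $\kappa$-orientations unless
$\mathsf{NP}\subseteq\mathsf{BPP}$. Under that assumption, for each $\eps>0$
and all large $k$, unweighted $k$-set packing has no
$(1/4-\eps)k$-approximation~\cite{HM26,HMWZC26}, and its conflict graphs have
$\kappa=k/2$. The case of bounded claws in Theorem~\ref{thm:unit} is due to
those papers. We claim only the extension to unbounded claws.

Singer and Thiery~\cite{ST26} ask for reductions from weighted to unweighted
packing problems. Theorems~\ref{thm:hard} and~\ref{thm:unit} show that, for
$k$-perfectly orientable graphs, a reduction that preserves $k$ must lose a
factor $2-o(1)$ unless $\mathsf P=\mathsf{NP}$.

\begin{corollary}\label{cor:applications}
For every fixed $\eps>0$, there are deterministic polynomial-time algorithms
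with ratio $t+1+\eps$ for $t$-interval scheduling with fixed $t$, and with
ratio $k+3/2+\eps$ for $k$-column-sparse packing with fixed $k$. For unit
weights and sufficiently large $t$ and $k$, the ratios improve to
$(1/2+\eps)t$ and $(1/2+\eps)k$.
\end{corollary}

\subsection{How symmetry saves a factor of two}

The weighted algorithm starts from a fractional vector $x$ that satisfies the
linear form of~\eqref{eq:out}. It tries to find many independent sets so that
each vertex $v$ lies in at least an $x_v/\rho$ fraction of them. Local search
uses auxiliary weights $W$, which decrease as a vertex is used more often. The
input weights are needed only to choose $x$ and to select the best set at the
end.

Ignore error terms, and let $A$ be one of the sets. We let each $a\in A$ pay
each conflicting vertex $o$ an amount $\eta(W_a/W_o)$, where
\[
 \eta(r)+\eta(1/r)=2 .
\]
A much heavier blocker pays almost two, and a much lighter one pays almost
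nothing. Local optimality shows that every vertex of a comparison solution can
collect two units, if each $a$ also distributes a budget of two. This is a
linear inequality that holds for all independent sets. If $x$ violates it, we
use it as a cutting plane.

Suppose that $x$ satisfies it and that each $v$ has frequency $x_v/\rho$. An
edge $uv$ is then counted once with $u$ as the blocker and once with $v$ as
the blocker. Both terms have coefficient $x_ux_v/\rho$, so the weights cancel.
Since $\sum_{uv\in E}x_ux_v\le\kappa\sum_vx_v$, we obtain
\[
 2\sum_vx_v\le\frac{2\kappa+2}{\rho}\sum_vx_v .
\]
Thus the search cannot be stuck at these frequencies when $\rho>\kappa+1$.

Assigning a comparison vertex to its heaviest neighbor goes back to
Berman~\cite{Ber00}, and the charging argument of Wang, Yu, and
Yu~\cite{WYY26} was our starting point. Averaging over an orientation comes
from~\cite{BHNSS06}. Covering a fractional vector by many solutions is
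standard~\cite{CV02}. Molloy and Reed~\cite{MR02} use such a cover to save a
factor of two in fractional coloring, and Cong and Zhao~\cite{CZ26} average a
local inequality over one. The new ingredient is the charge $\eta$, whose
dependence on the weights cancels across each edge.

Section~\ref{sec:model} states the algorithm.
Sections~\ref{sec:charging}--\ref{sec:guarantee} prove
Theorem~\ref{thm:weighted}. Section~\ref{sec:hard} gives the lower bound, and
Section~\ref{sec:unit} treats unit weights. Section~\ref{sec:scope} derives
the applications and describes what remains open.

\section{Model and algorithm}\label{sec:model}

Scale the weights $w$ to nonnegative integers, and let $\OPT$ be the maximum
weight of an independent set. Vectors indexed by $V$ extend additively to
subsets. An inequality is \emph{valid} if the incidence vector of every
independent set satisfies it.

\subsection{Rounding or cutting}

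By~\eqref{eq:out}, all these incidence vectors lie in
\[
 P=\Bigl\{x\in[0,1]^V:\ \sum_u\lambda(v,u)x_u\le\kappa
        \text{ for all }v\Bigr\}.
\]
Both of our algorithms use the following standard reduction.

\begin{lemma}\label{lem:ellipsoid}
Suppose a procedure takes a rational $x\in P$ and returns either an
independent set of weight at least $(w\cdot x-\beta)/\rho$ or a valid
inequality violated by $x$. Suppose the length of this inequality is bounded
by a polynomial in the instance size, independently of $x$. Then polynomially
many calls find an independent set of weight at least $(\OPT-\beta)/\rho$.
\end{lemma}

\begin{proof}
For an integer $\tau$, run the ellipsoid method on
$P\cap\{x:w\cdot x\ge\tau\}$. Call the procedure at every query point in this
set. Stop if it returns an independent set, and otherwise use its inequality
as the separating hyperplane. A run that never stops in this way proves, after
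polynomially many calls, that the returned inequalities have no solution in
the set~\cite[Chapter~6]{GLS88}. In that case $\tau>\OPT$. Binary search
between $0$ and $w(V)+1$ therefore finds a successful run with $\tau\ge\OPT$.
\end{proof}

\subsection{Local search on many independent sets}

If $\kappa+1\ge n$, a heaviest vertex meets the guarantee. Otherwise set
\begin{equation}\label{eq:parameters}
\begin{gathered}
 m=\lceil12/\eps\rceil,\qquad \delta=1/m,\qquad \sigma=1-\delta^2,\qquad
 \rho=(\kappa+1)\frac{(1+\delta)(1+3\delta)}{1-3\delta},\\
 K=m^3\lceil\log_2(2nm)\rceil,\qquad M=\lceil K\rho nm\rceil,\qquad
 \gamma=\delta\sigma^{2mK}.
\end{gathered}
\end{equation}
Given $x\in P$, let $V'=\{v:x_v\ge\delta/n\}$. The state of the search is a
list of independent sets $A_1,\dots,A_M\subseteq V'$. Let $c_v$ count the sets
containing $v$, and put $y_v=c_v/M$. For $v\in V'$, the $j$th use of $v$ has
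\emph{level}
\[
 \ell_v(j)=\left\lceil\frac{K\rho j}{Mx_v}\right\rceil .
\]
The choice of $M$ gives $\ell_v(j+1)\le\ell_v(j)+1$. Define
\[
 \ell_v=\ell_v(c_v),\qquad f_v=\sigma^{\ell_v},\qquad W_v=f_v^{\,m}.
\]
The search uses the weights $W$. The analysis also uses the slowly varying
weights $f=W^\delta$. Call the vertices of $U=\{v\in V':\ell_v\le2K\}$
\emph{active}.

\begin{algorithm}[htbp]
\caption{Rounding or cutting a point $x\in P$}\label{alg:round}
\begin{enumerate}\itemsep0pt
\item Set $A_j\gets\varnothing$ for $j=1,\dots,M$.
\item While some $j$ and some independent $X\subseteq V'$ with
 $1\le|X|\le m+1$ satisfy
 \[(1-\delta)W(X)-W(A_j\cap N[X])\ge\gamma,\]
 set $A_j\gets(A_j\setminus N[X])\cup X$ and recompute $W$.
\item If $y_v\ge x_v/\rho$ for all $v\in V'$, return the set $A_j$ of largest
 $w$-weight.
\item Otherwise, return inequality~\eqref{eq:cut}.
\end{enumerate}
\end{algorithm}

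\begin{lemma}\label{lem:local}
The search makes at most $nM/\gamma$ exchanges. At termination, every $A_j$
and every independent $X\subseteq U$ with $|X|\le m+1$ satisfy
\begin{equation}\label{eq:local}
 (1-2\delta)W(X)\le W(A_j\cap N[X]).
\end{equation}
\end{lemma}

\begin{proof}
The potential $\Phi=\sum_{v\in V'}\sum_{j=1}^{c_v}\sigma^{m\ell_v(j)}$ lies in
$[0,nM]$. Deleting one use of $v$ decreases it by $W_v$. Adding one use
increases it by at least $\sigma^mW_v\ge(1-\delta)W_v$. A vertex of
$X\cap A_j$ causes no change, while its contribution to the test in Step~2 is
negative. Hence each exchange increases $\Phi$ by at least $\gamma$.

Every active vertex has $\gamma\le\delta W_v$. Failure of the test for a
nonempty $X\subseteq U$ therefore implies~\eqref{eq:local}.
\end{proof}

\section{A charging inequality for one solution}\label{sec:charging}

Fix the final state of the search. Define the charge
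\[
 \eta(r)=
 \begin{cases}
 2r,&0<r\le1/2,\\
 1,&1/2\le r\le2,\\
 2-2/r,&r\ge2.
 \end{cases}
\]
For all $r>0$, it satisfies
\begin{equation}\label{eq:eta}
 \eta(r)+\eta(1/r)=2,\qquad 2-2/r\le\eta(r)\le2r .
\end{equation}
The next lemma does not use the orientation and needs no bound on degrees.

\begin{lemma}\label{lem:charge}
For $A\in\{A_1,\dots,A_M\}$ and every independent $O\subseteq U$,
\[
 2(1-3\delta)f(O)\le
 \sum_{o\in O}f_o\sum_{a\in A\cap N[o]}\eta(W_a/W_o)+2(1+\delta)f(A).
\]
\end{lemma}

\begin{proof}
Put $q=1-2\delta$. For $o\in O$, list the ratios $W_a/W_o$ for
$a\in A\cap N[o]$ as $r_1\ge r_2\ge\cdots$. By~\eqref{eq:local} with
$X=\{o\}$, the list is nonempty and its sum is at least $q$. Call a vertex
attaining $r_1$ the \emph{owner} of $o$. Write
\[
 S_o=\sum_{i\ge2}r_i,\qquad C_o=\sum_{i\ge1}\eta(r_i).
\]

We first identify the vertices whose charges are insufficient. If
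$r_1\le1/2$, then $C_o=2\sum_ir_i\ge2q$. If two ratios are at least $1/2$,
then $C_o\ge2$. In all other cases $r_1>1/2$ and $C_o=\eta(r_1)+2S_o$, which
is at least $2q$ when $S_o\ge q$.

Suppose that none of these three bounds applies. Then $b=q-S_o$ lies in
$(0,1]$. Put $p_o=b/r_1$. If $r_1\le1$, then $2p_o\ge2b$. If $r_1>1$, then
\eqref{eq:eta} gives $\eta(r_1)\ge2b(1-1/r_1)$. In both cases
\[
 C_o+2p_o\ge2S_o+2b=2q.
\]
Call such a vertex \emph{deficient} if $p_o\ge\delta$. Every vertex that is
not deficient has $C_o\ge2q-2\delta=2(1-3\delta)$.

Now let $X$ be a nonempty set of at most $m+1$ deficient vertices with the
same owner $a$. Inserting $X$ deletes $a$ only once, so~\eqref{eq:local} gives
\[
 qW(X)\le W_a+\sum_{o\in X}S_oW_o .
\]
Dividing by $W_a$ yields $\sum_{o\in X}p_o\le1$. Since each $p_o$ is at least
$1/m$, the vertex $a$ cannot own $m+1$ deficient vertices. The same bound
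therefore holds for the set of all deficient vertices it owns.

Each of these vertices has $W_o<2W_a$, and hence
$f_o\le2^\delta f_a\le(1+\delta)f_a$. Their terms $2p_of_o$ sum to at most
$2(1+\delta)f_a$. Multiplying the bounds for the individual vertices by $f_o$
and summing proves the lemma.
\end{proof}

Apply the lemma to the active part of an arbitrary independent set, and
average over $A_1,\dots,A_M$. The result is the following valid inequality in
a variable vector $z$:
\begin{equation}\label{eq:cut}
 \sum_{o\in U}z_of_o\Bigl(2(1-3\delta)
     -\sum_{a\in V'\cap N[o]}y_a\,\eta(W_a/W_o)\Bigr)
 \le2(1+\delta)\sum_{a\in V'}y_af_a .
\end{equation}

\section{From symmetric charges to coverage}\label{sec:symmetry}

The frequencies $y_v$ need not be exactly proportional to $x_v$. We show that
the cancellation of Section~\ref{sec:intro} survives up to a small error. The
factors $f_v$ then concentrate the resulting bound on the vertices of lowest
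level.

\subsection{The two charges on an edge}

For integers $0\le i\le j$, we have
\begin{equation}\label{eq:tail}
 j\sigma^j\le(i+m^2)\sigma^i .
\end{equation}
Indeed, $d=j-i$ satisfies
$d\sigma^d\le\sum_{e=0}^{d-1}\sigma^e\le1/(1-\sigma)=m^2$.

\begin{lemma}\label{lem:pair}
For all $u,v\in V'$,
\[
 \ell_uf_v\,\eta(W_u/W_v)+\ell_vf_u\,\eta(W_v/W_u)
 \le2(1+\delta)(\ell_v+m^2)f_v .
\]
\end{lemma}

\begin{proof}
The left side is symmetric. Name the two vertices $g$ and $h$ so that
$\ell_g\le\ell_h$, and put $r=W_g/W_h\ge1$. Then $f_g=r^\delta f_h$, and the
left side is at most
\[
 \ell_hf_h\bigl(\eta(r)+r^\delta\eta(1/r)\bigr)
 =\ell_hf_h\bigl(2+(r^\delta-1)\eta(1/r)\bigr)
 \le2(1+\delta)\ell_hf_h .
\]
The last step uses $r^\delta-1\le\delta(r-1)$ and $\eta(1/r)\le2/r$.
By~\eqref{eq:tail}, we have $\ell_hf_h\le(\ell_v+m^2)f_v$ both for $v=g$ and
for $v=h$.
\end{proof}

The bound can be stated at either endpoint. This allows us to charge every
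edge to its tail, regardless of which endpoint is heavier.

\subsection{Every vertex reaches its quota}

\begin{proposition}\label{prop:coverage}
If $z=x$ satisfies~\eqref{eq:cut}, then $y_v\ge x_v/\rho$ for every $v\in V'$.
\end{proposition}

\begin{proof}
The definition of levels gives $y_a\le x_a\ell_a/(\rho K)$. Use
\eqref{eq:cover}, Lemma~\ref{lem:pair}, and $x\in P$ in turn:
\begin{align*}
 \sum_{o\in U}\sum_{a\in V'\cap N[o]}x_of_oy_a\,\eta(W_a/W_o)
 &\le\frac1{\rho K}\sum_{u,v\in V'}\lambda(v,u)x_vx_u
   \Bigl[\ell_uf_v\,\eta\Bigl(\frac{W_u}{W_v}\Bigr)
        +\ell_vf_u\,\eta\Bigl(\frac{W_v}{W_u}\Bigr)\Bigr]\\
 &\le\frac{2(1+\delta)\kappa}{\rho}\sum_{v\in V'}x_vf_v\,
        \frac{\ell_v+m^2}{K}.
\end{align*}
The right side of~\eqref{eq:cut} is at most
$\frac{2(1+\delta)}{\rho}\sum_{v\in V'}x_vf_v\ell_v/K$. Since
$m^2/K\le\delta$, the choice of $\rho$ turns~\eqref{eq:cut} into
\begin{equation}\label{eq:average}
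 (1+3\delta)\sum_{v\in U}x_vf_v
 -\sum_{v\in V'}x_vf_v\Bigl(\frac{\ell_v}{K}+\delta\Bigr)\le0 .
\end{equation}

Suppose that $y_{v_0}<x_{v_0}/\rho$ for some $v_0\in V'$. Then
$\ell_{v_0}\le K$. Let $K'=(1+2\delta)K$, which is an integer. A vertex with
$\ell_v\le K'$ is active and contributes
$x_vf_v(1+2\delta-\ell_v/K)\ge0$ to the left side of~\eqref{eq:average}. The
contribution of $v_0$ is at least $2\delta^2\sigma^K/n$. By~\eqref{eq:tail}, a
vertex with $\ell_v>K'$ contributes at least
\[
 -\frac{2\ell_vf_v}{K}\ge-\frac{2(K'+m^2)}{K}\,\sigma^{K'}\ge-4\sigma^{K'} .
\]
Finally,
$\sigma^{K'-K}\le\mathrm e^{-2\delta^3K}\le(2nm)^{-2}=\delta^2/(4n^2)$. The
left side of~\eqref{eq:average} is therefore at least
$2\delta^2\sigma^K/n-4n\sigma^{K'}\ge\delta^2\sigma^K/n>0$, a contradiction.
\end{proof}

\section{Approximation guarantee and running time}\label{sec:guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
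If Algorithm~\ref{alg:round} reaches Step~4, then its valid inequality is
violated by $x$, by Proposition~\ref{prop:coverage}. Otherwise, the average
weight of the sets $A_j$ is
\[
 \sum_{v\in V'}w_vy_v\ge\frac1\rho\sum_{v\in V'}w_vx_v
 \ge\frac{w\cdot x-\delta\max_vw_v}{\rho}.
\]
All levels and counts are at most $M$. The coefficients of~\eqref{eq:cut} are
consequently rational numbers whose length is polynomial in $n$ and $m$,
whatever the length of $x$. Apply Lemma~\ref{lem:ellipsoid} with
$\beta=\delta\max_vw_v\le\delta\,\OPT$. The ratio is at most
\[
 \frac\rho{1-\delta}
 =(\kappa+1)\frac{(1+\delta)(1+3\delta)}{(1-\delta)(1-3\delta)}
 \le(\kappa+1)(1+12\delta)\le(\kappa+1)(1+\eps).
\]
For the first inequality, the fraction is convex on $[0,1/12]$, equals $1$ at
zero, and equals $195/99<2$ at $1/12$.

Since $\sigma^{-1}\le\mathrm e^{2\delta^2}$, we have
$1/\gamma\le m\,\mathrm e^{4K/m}=(nm)^{O(m^2)}$. The number $M$ is polynomial
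in $n$ and $m$, and each scan in Step~2 examines at most $M(n+1)^{m+1}$
candidates. Lemma~\ref{lem:local} gives the stated running time.
\end{proof}

\section{A matching lower bound}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by nesting many copies of a label cover
instance. A satisfying labeling lets $k$ heavy vertices block the same light
copy. Without such a labeling, they block almost $k$ different copies. One
level creates only a small gap, and repeated nesting drives the gap to $k$.

\subsection{Label cover and agreement tests}

A label cover instance consists of a biregular bipartite graph with parts
$\mathcal U,\mathcal V$, alphabets $\Sigma_{\mathcal U},\Sigma_{\mathcal V}$,
and a map $\pi_e:\Sigma_{\mathcal U}\to\Sigma_{\mathcal V}$ for every edge. A
labeling satisfies $e=uv$ if $\pi_e$ sends the label of $u$ to the label of
$v$. We use the following consequence of the PCP theorem and parallel
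repetition~\cite{ALMSS98,Raz98}. For every $\xi>0$, there are constant
alphabets for which it is NP-hard to distinguish satisfiable instances from
\emph{unsound} instances, in which no labeling satisfies more than a $\xi$
fraction of the edges.

A \emph{test} is an ordered $k$-tuple of edges, with repetition allowed, that
share a vertex of $\mathcal V$. Tests of this kind come from
Feige~\cite{Fei98}. Let $\Gamma$ be their number. By biregularity, each
$u\in\mathcal U$ occupies $k\Gamma/|\mathcal U|$ test positions.

Fix a labeling of $\mathcal U$ in an unsound instance. Let $p_v(\beta)$ be the
fraction of edges at $v$ that project to the label $\beta$. Two given
positions of a random test project to the same label with probability
\[
 \mathbb E_v\sum_\beta p_v(\beta)^2\le\mathbb E_v\max_\beta p_v(\beta)\le\xi .
\]
Thus all tests together contain at most $\zeta\Gamma$ agreeing pairs of
positions, where $\zeta=\binom k2\xi$.

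\subsection{The nested graph}

Put $r=|\Sigma_{\mathcal V}|$, and define $a_0=b_0=1$ and
\[
 a_{j+1}=k\Gamma b_j+(r-1)\Gamma a_j,\qquad b_{j+1}=(r+\zeta)\Gamma b_j .
\]
Let $G_0$ be one vertex of weight one. Construct $G_{j+1}$ as follows.
\begin{enumerate}\itemsep0pt
\item Create a \emph{top vertex} $(u,\alpha)$ of weight
 $k\Gamma b_j/|\mathcal U|$ for each $u\in\mathcal U$ and
 $\alpha\in\Sigma_{\mathcal U}$. The top vertices with the same $u$ form a
 clique, oriented by a fixed order on labels.
\item Create a separate copy of $G_j$ for each test $g$ and each
 $\beta\in\Sigma_{\mathcal V}$.
\item Point every vertex of the copy $(g,\beta)$ to $(u,\alpha)$ whenever $g$
 contains an edge $e$ at $u$ with $\pi_e(\alpha)=\beta$.
\end{enumerate}

\begin{lemma}\label{lem:nested}
The orientation of $G_j$ is acyclic, and every out-neighborhood has
independence number at most $k$. The optimum of $G_j$ is at least $a_j$ for a
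satisfiable instance and at most $b_j$ for an unsound instance.
\end{lemma}

\begin{proof}
We use induction on $j$. The claims hold for $G_0$, and each step preserves
acyclicity. A top vertex of $G_{j+1}$ points only into its own clique. The
out-neighbors of a vertex in a copy of $G_j$ consist of its out-neighbors
inside the copy and the top vertices joined to that copy. The first part has
independence number at most $k$ by induction. The second is covered by $k$
cliques, one for each position of the test. The two parts are completely
joined, so an independent subset lies in one of them.

For a satisfiable instance, select the top vertices of a satisfying labeling.
Their weight is $k\Gamma b_j$, and they block exactly one copy for each test.
Each of the other $(r-1)\Gamma$ copies supplies weight $a_j$. The total is
$a_{j+1}$.

For an unsound instance, suppose an independent set contains
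$s|\mathcal U|$ top vertices. They define a partial labeling, which we extend
arbitrarily. They occupy $sk\Gamma$ test positions. Within one test, the
number of occupied positions exceeds the number of distinct projected labels
by at most the number of agreeing pairs. At least $(sk-\zeta)\Gamma$ copies
are therefore blocked. The weight of the set is at most
\[
 sk\Gamma b_j+\bigl(r-sk+\zeta\bigr)\Gamma b_j=b_{j+1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The gaps satisfy
\[
 \frac{a_{j+1}}{b_{j+1}}=\frac{k+(r-1)a_j/b_j}{r+\zeta},
\]
so they converge to $k/(1+\zeta)$. Choose a rational $\xi$ for which this
limit exceeds $k-\eps$. This fixes $r$. Some $J$ depending only on $k$ and
$\eps$ then has $a_J/b_J>k-\eps$. Since $J$ and $k$ are constants, $G_J$ and
its weights have polynomial size. By Lemma~\ref{lem:nested}, a
$(k-\eps)$-approximation on $G_J$ distinguishes the two cases of label cover.
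\end{proof}

\section{Unit weights}\label{sec:unit}

We now prove Theorem~\ref{thm:unit}. The algorithm repeatedly selects a small
independent set and deletes its neighborhood. We measure the loss with a
regularized Motzkin--Straus potential~\cite{MS65}, in the spirit of Shearer's
analysis of greedy selection~\cite{She83}. Each selected vertex will cost only
about $1/4$.

\subsection{A quadratic potential}

We may assume $\kappa<2n$, since otherwise one vertex suffices. In this
section, set
\[
 m=\lceil24/\eps\rceil,\quad \delta=\frac1m,\quad T=m2^{4m},\quad
 \kappa_0=m^22^{5m},\quad D=2\kappa,\quad h=\frac{\delta}{2n\lceil D\rceil}.
\]
Fix $x\in P$. Initially, the \emph{live} vertices are those in
$V'=\{v:x_v\ge\delta/n\}$. We maintain a vector $z\ge0$ that is supported on
live vertices and whose entries are multiples of $h$. Write
\[
 d_v=z(N[v]),\qquad Q(S)=\sum_{v\in S}\ \sum_{u\in S\cap N[v]}z_uz_v .
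\]
For $v\in V'$, let $\theta_v(j)$ be $1$ minus $\delta$ times the number of
thresholds $2^ix_v/D$, with $0\le i<m$, that are smaller than $jh$. Distinct
thresholds differ by more than $h$, so
$\theta_v(j+1)\ge\theta_v(j)-\delta$. The potential is
\[
 \Psi(z)=2h\sum_{v\in V'}\sum_{j=1}^{z_v/h}\theta_v(j)-Q(V).
\]
Start with $z_v=h\lfloor x_v/(Dh)\rfloor$ on $V'$. By~\eqref{eq:cover} and
$x\in P$, this vector has $Q(V)\le2\kappa\,x(V')/D^2=x(V')/D$. Therefore
\begin{equation}\label{eq:start}
 \Psi(z)\ge2\Bigl(\frac{x(V')}D-nh\Bigr)-\frac{x(V')}D
 \ge\frac{x(V)-2\delta}{D}.
\end{equation}
Call $z$ \emph{stable} if no permitted change of one live coordinate by
$\pm h$ increases $\Psi$.

\begin{lemma}\label{lem:stable}
Let $z$ be stable. Every $v$ with $z_v>0$ satisfies $d_v\le1$ and
$z_v\le2^{m-1}x_v/D$. Setting $z$ to zero on a set $S$ decreases $\Psi$ by at
most $Q(S)+6\delta z(S)$.
\end{lemma}

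\begin{proof}
Let $c=z_v/h\ge1$. The two changes at $v$ give
$\theta_v(c+1)-h/2\le d_v\le\theta_v(c)+h/2$. Both $d_v$ and the values of
$\theta_v$ are multiples of $h$, so
\[
 \theta_v(c)-\delta\le d_v\le\theta_v(c)\le1 .
\]
In particular $\theta_v(c)>0$, and $z_v$ does not exceed the last threshold.

The thresholds below $z_v$ sum to at most $2z_v$. It follows that
\[
 h\sum_{j=1}^c\theta_v(j)\le z_v\bigl(\theta_v(c)+2\delta\bigr)
 \le z_v(d_v+3\delta).
\]
Setting $z$ to zero on $S$ decreases $Q(V)$ by exactly
$2\sum_{v\in S}z_vd_v-Q(S)$. Combining these two facts proves the last claim.
\end{proof}

\subsection{Finding an inexpensive set}

We choose many independent vertices in the neighborhood of one vertex $a$.
They share the cost of deleting $N[a]$, so only the rest of their
neighborhoods matters.

\begin{lemma}\label{lem:piece}
Let $z\ne0$ be stable, and let $\kappa\ge\kappa_0$. In polynomial time, we can
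find either a valid inequality $x(S)\le T$ that $x$ violates or a nonempty
independent set $X$ of live vertices with
\begin{equation}\label{eq:piece}
 Q(N[X])+6\delta z(N[X])\le\bigl(\tfrac14+10\delta\bigr)|X| .
\end{equation}
\end{lemma}

\begin{proof}
Restrict all vertex sets to the support of $z$. If some vertex has
$d_v\le1/2$, then $X=\{v\}$ works. Assume that $d_v>1/2$ throughout.

For $u\in N[o]$, put $t_{ou}=z(N[o]\cap N[u])$. The vertices $a\in N[o]$ with
$u\notin N[a]$ have total $z$-value $d_o-t_{ou}$. Hence
\[
 \sum_az_a\sum_{o\in N[a]}z_o\,Q(N[o]\setminus N[a])
 \le\sum_oz_o\sum_{u\in N[o]}z_u\,t_{ou}(d_o-t_{ou})
 \le\frac14\sum_oz_od_o .
\]
The last step uses $t_{ou}(d_o-t_{ou})\le d_o^2/4\le1/4$. We can therefore
find $a$ with $\sum_{o\in N[a]}z_oQ(N[o]\setminus N[a])\le d_a/4$. Let
\[
 S=\{o\in N[a]:Q(N[o]\setminus N[a])\le\tfrac14+\delta\}.
\]
Markov's inequality gives $z(S)\ge4\delta d_a/(1+4\delta)\ge\delta$. By
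Lemma~\ref{lem:stable}, we have $x(S)\ge\delta D/2^{m-1}>T$. If $S$ contains
no independent set of size $T$, return the inequality $x(S)\le T$. Otherwise,
find an independent $I\subseteq S$ with $|I|=T$ by enumeration.

For $u\notin N[a]$, let $c_u=|I\cap N[u]|/T$. Since $d_o\le1$ for every
$o\in I$, we have $\sum_uz_uc_u\le1$. Consider the $4m$ scales $s=m2^j$ with
$0\le j<4m$. For any $c>0$, the numbers $\min\{sc,1/(sc)\}$ sum to at most $4$
over these scales. Averaging gives a scale $s$ with
\begin{equation}\label{eq:scale}
 \sum_{u\notin N[a]}z_u\pi_u^2\le\delta s,
 \qquad\text{where }\pi_u=\min\{1,sc_u\}.
\end{equation}
Here we used $\pi_u^2=sc_u\min\{sc_u,1/(sc_u)\}$ for $c_u>0$.

Form $X$ by including each member of $I$ independently with probability $s/T$.
Let $u,v\notin N[a]$. If both lie in $N[X]$, then either $X$ meets
$N[u]\cap N[v]$, or it meets both $N[u]\setminus N[v]$ and
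$N[v]\setminus N[u]$. The last two events are independent. Thus
\[
 \Pr\bigl[u,v\in N[X]\bigr]\le\frac sT\,|I\cap N[u]\cap N[v]|+\pi_u\pi_v .
\]
Multiply by $z_uz_v$ and sum over adjacent or equal ordered pairs. The first
terms contribute $\frac sT\sum_{o\in I}Q(N[o]\setminus N[a])\le(1/4+\delta)s$.
The second terms contribute at most $\delta s$, by
$2\pi_u\pi_v\le\pi_u^2+\pi_v^2$, the bound $d_u\le1$, and~\eqref{eq:scale}.

Pairs with a vertex in $N[a]$ add at most
$2\sum_{u\in N[a]}z_ud_u\le2\le2\delta s$ to $Q(N[X])$. Also
$z(N[X])\le|X|$ and $\mathbb E|X|=s$. Inequality~\eqref{eq:piece} therefore
holds in expectation. Both sides vanish for the empty set, and $X$ is nonempty
with positive probability. Some nonempty subset of $I$ must satisfy it, and we
find one by enumeration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
While a live vertex remains, make improving changes until $z$ is stable. Then
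$z\ne0$, since otherwise increasing a live coordinate improves $\Psi$. Apply
Lemma~\ref{lem:piece}. If it gives an inequality, return that inequality.
Otherwise add $X$ to the output, declare $N[X]$ no longer live, and set $z$ to
zero there.

The output is independent. By Lemmas~\ref{lem:stable} and~\ref{lem:piece},
each output vertex accounts for a decrease of at most $1/4+10\delta$ in
$\Psi$. The final potential is zero, so~\eqref{eq:start} shows that the output
has size at least $(x(V)-2\delta)/(D(1/4+10\delta))$. Every improving change
gains at least $h^2$, and $\Psi\le\sum_v(2z_v-z_v^2)\le n$. The procedure
therefore takes polynomial time.

Since $\OPT\ge1$, Lemma~\ref{lem:ellipsoid} gives the ratio
\[
 \frac{D(1/4+10\delta)}{1-2\delta}
 =\Bigl(\frac12+\frac{21\delta}{1-2\delta}\Bigr)\kappa
 \le\Bigl(\frac12+\eps\Bigr)\kappa. \qedhere
\]
\end{proof}

\section{Applications and limits}\label{sec:scope}

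\subsection{Split intervals and column-sparse packing}

If two closed intervals intersect, both contain the larger of their left
endpoints. The orientation in Section~\ref{sec:intro} is therefore a
$t$-orientation of the conflict graph of $t$-interval scheduling.
Column-sparse packing is not defined by pairwise conflicts. We make its
conflicts pairwise by giving each item a position inside every resource that
it uses.

\begin{lemma}\label{lem:positions}
Fix integers $b>k$. From a $k$-column-sparse packing instance, we can construct
in polynomial time a weighted graph with a $(k+1/2)$-orientation. Every
independent set gives a feasible solution of the same weight, and some
independent set has weight at least $(1-k/b)\OPT$. Unit weights are preserved.
\end{lemma}

\begin{proof}
Let $n$ be the number of items. For resource $i$, let $\Pi_i$ contain all
numbers $\tau+js_{iu}/n$, where $\tau$ is a sum of at most $b$ sizes for this
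resource, $u$ is an item, and $0\le j\le n^2$ is an integer. A vertex consists
of an item $v$ and, for each $i$ with $s_{iv}>0$, an interval
$[p_i,p_i+s_{iv})\subseteq[0,1)$ with $p_i\in\Pi_i$. It inherits the weight of
$v$. Two vertices are adjacent if they represent the same item or if their
intervals overlap in some resource. The graph has polynomial size, and its
independent sets give feasible solutions.

Set $\lambda(p,q)=1/2$ when $p$ and $q$ represent the same item. For different
items, set $\lambda(p,q)=1$ if an interval of $q$ contains the left endpoint of
the interval of $p$ in the same resource. All other entries are zero. This
satisfies~\eqref{eq:cover}. An independent set covers each of the at most $k$
left endpoints at most once and contains at most one vertex per item.
Thus~\eqref{eq:out} holds with $\kappa=k+1/2$.

It remains to place most of an optimal solution. If it has at most $b$ items
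using resource $i$, place them consecutively. Otherwise, discard one of the
$b$ largest uniformly at random, and let $s$ be the size of the $b$th largest.
Place the other $b-1$ of them consecutively from zero. Then place the smaller
items in consecutive slots whose lengths are rounded up to multiples of $s/n$.
Each slot has length at most $s$, so all left endpoints lie in $\Pi_i$. The
rounding adds at most $s$ in total, and the discarded item frees at least this
much space. An item survives in all its resources with probability at least
$1-k/b$. Some outcome therefore retains weight at least $(1-k/b)\OPT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
Apply Theorems~\ref{thm:weighted} and~\ref{thm:unit} with $\kappa=t$ for
scheduling. For column-sparse packing, apply them to the graph of
Lemma~\ref{lem:positions} with $\kappa=k+1/2$. Choose $b$ large enough and the
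accuracy parameter small enough to absorb the remaining losses.
\end{proof}

\subsection{What remains open}

Our results concern unbounded claws and do not improve the known ratios for
set packing itself. For weighted $3$-set packing, Theorem~\ref{thm:weighted}
gives only $5/2+\eps$, compared with $3/2+\eps$ in~\cite{WYY26}. We do not
decide whether that problem admits the unweighted ratio $4/3+\eps$. The graphs
of Section~\ref{sec:hard} contain large claws, so they give no obstruction to
it.

Theorem~\ref{thm:hard} applies to oriented graphs in general. We have not
shown that its graphs arise from $k$-intervals or from $k$-column-sparse
programs. For these two weighted problems, the leading constant lies between
the value $1/4$ inherited from set packing and the value $1$ proved here. Our
algorithm for column-sparse packing also needs $k$ to be fixed, whereas the
earlier rounding algorithms do not. Finally, for weighted $k$-perfectly
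orientable graphs, the exact threshold in $[k,k+1]$ remains to be determined.

\end{document}
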